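\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}

\newcommand{\Par}[1]{\medskip\noindent\refstepcounter{equation}\textbf{(\theequation) #1}}
\newcounter{spar}[section]
\newcommand{\spar}[1]{\refstepcounter{spar}\vskip 1em\noindent\textbf{\Alph{spar}. #1}}
\newcommand{\pf}{\noindent{\sl Proof: }}

\def\kk{\mathbf k}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\Mc{\mathcal M}
\def\Lc{\mathcal L}
\def\Gc{\mathcal G}
\def\ab{\mathbf a}
\def\bb{\mathbf b}
\def\pp{\mathfrak p}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\gr{\operatorname{gr}}
\def\Dfd{D_{\mathrm{fd}}}

\title{Microlocal sheaves and non-Dynkin\\ multiplicative preprojective algebras}
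\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction.}

The purpose of this paper is to decide for which nodal curves the dg-category of microlocal complexes is governed by an ordinary algebra, and to prove that this algebra is Calabi-Yau.

\Par{Microlocal sheaves and preprojective algebras.}
Let $X$ be a connected compact nodal curve over $\CC$. Bezrukavnikov and Kapranov \cite{BK} attached to $X$ an abelian category $\Mc(X,\emptyset)$ of microlocal sheaves and a dg-category $D\Mc(X,\emptyset)$ of microlocal complexes, together with twisted versions of both. They showed that $D\Mc(X,\emptyset)$ is 2-Calabi-Yau, and that $\Mc(X,\emptyset)$ consists of the finite-dimensional modules over an explicit algebra $\Lambda$. When all components of $X$ are rational, $\Lambda$ is the multiplicative preprojective algebra of Crawley-Boevey and Shaw \cite{CBS}.

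These two theorems cannot always be combined. For two projective lines meeting at a point, $\Lambda$ has infinite global dimension. A dg-algebra $L\Lambda$ with $H^0(L\Lambda)=\Lambda$ was therefore proposed in \cite[\S5C]{BK} as a model for microlocal complexes.

\Par{Results.}
We show that Dynkin configurations of rational curves are the only exceptions. For every other curve, every twist and every field of coefficients $\kk$:
\begin{enumerate}
\item[(1)] $L\Lambda$ has cohomology only in degree $0$, and microlocal complexes are the same as complexes of $\Lambda$-modules with finite-dimensional cohomology.
\item[(2)] $\Lambda$ is a 2-Calabi-Yau algebra and is flat in its parameters.
\item[(3)] $\Lambda$ is prime. Its center is $\kk$ unless $X$ is of affine type.
\end{enumerate}
For rational components, this proves Conjectures 1.1 and 1.3 of Kaplan and Schedler \cite{KS} in full. Precise statements are in \S\ref{sec:core}B.

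\Par{The method.}
Smooth the nodes of $X$ and replace each hanging chain of $m$ lines by a cone point of order $m+1$. The result is a closed orbifold, which is Euclidean or hyperbolic exactly when $X$ is not Dynkin. We treat a corner of $\Lambda$ as a deformation of the algebra of paths in this orbifold. We cut the orbifold into doubled polygons, study each piece by plane geometry (\S\ref{sec:polygon}), and glue (\S\ref{sec:gluing}). This gives (3).

A short computation (\S\ref{sec:CY}) shows that the only obstruction to (1) and (2) is a nonzero finite-dimensional left ideal of $\Lambda$. An infinite-dimensional prime algebra has no such ideal.

\Par{Relation to earlier work.}
Kaplan and Schedler \cite{KS} proved their conjectures for quivers containing a cycle. Using wrapped Floer theory, Lekili \cite{Le} recently proved the vanishing in (1) and the Calabi-Yau property for the affine diagrams of types $D$ and $E$. On a hypersurface in the parameter space he also showed that these algebras are noncommutative crepant resolutions. To our knowledge the conjectures were open for all wild trees, and primeness was open for affine $D$ and $E$ at general parameters. Our proof is uniform in the parameters and uses neither of these papers.

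The dg-algebra $L\Lambda$ of any quiver is 2-Calabi-Yau by Bozec, Calaque and Scherotzke \cite{BCS}. It computes the wrapped Fukaya category of a plumbing by Etg\"u and Lekili \cite{EL}; see also \cite{KL}. Our comparison of $L\Lambda$ with microlocal complexes is the sheaf-theoretic counterpart of this fact, and is a formal gluing argument.

The main outside input is the basis theorem of Etingof and Rains \cite{ER} for Hecke algebras of polygonal groups. That these algebras are corners of multiplicative preprojective algebras of stars goes back to \cite{CBS} and the appendices of \cite{EOR}. We also adapt two classical arguments: the Mackey decomposition for Hecke algebras, and the normal form for amalgams and HNN extensions (van der Waerden, Britton, Cohn). The analog of our statement on centers for Iwahori-Hecke algebras is due to Marquis and Raum \cite{MR}.

\section{Preprojective algebras and their cores}\label{sec:core}

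\spar{The definitions.}
Let $\Gamma$ be a finite connected oriented graph with vertex set $I$, in which each vertex $i$ carries a \emph{genus} $g_i\geq 0$. Loops and multiple edges are allowed. The intersection graph of a nodal curve, with the genera of the normalized components, is of this kind.

We call $\Gamma$ \emph{Dynkin} if all $g_i$ vanish and the graph is of type ADE. We call it \emph{affine} if all $g_i$ vanish and the graph is an extended Dynkin diagram (the single loop included), or if it is one vertex of genus $1$ with no edges. Otherwise $\Gamma$ is \emph{wild}.

Let $R$ be a commutative ring and $S=\bigoplus_{i\in I}Re_i$. Consider the quiver with arrows $a_h:s(h)\to t(h)$ and $b_h:t(h)\to s(h)$ for each edge $h$, and with loops $\alpha^i_\nu,\beta^i_\nu$ at $i$ for $1\leq\nu\leq g_i$. Let $A$ be its path algebra over $R$, with all the elements $\alpha^i_\nu$, $\beta^i_\nu$, $1+a_hb_h$, $1+b_ha_h$ inverted. Let $\rho_i\in e_iAe_i$ be the product, in any fixed order, of the factors
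\begin{equation}\label{eq:factors}
1+a_hb_h\ \ (t(h)=i),\qquad (1+b_ha_h)^{-1}\ \ (s(h)=i),\qquad [\alpha^i_\nu,\beta^i_\nu].
\end{equation}

\begin{Defi}[\cite{CBS,BK}]
For $(q_i)\in(R^*)^I$ put
\[
\Lambda=A/(\rho_i-q_ie_i)_{i\in I},\qquad L\Lambda=A\langle\tau_i\rangle_{i\in I},
\]
where $\tau_i$ is a free loop at $i$ of degree $-1$, and $d\tau_i=\rho_i-q_ie_i$.
\end{Defi}

The substitution $(a,b)\mapsto(b,-a(1+ba)^{-1})$ reverses an edge and preserves the factors \eqref{eq:factors}. So we may orient the edges as we please.

\spar{Formulations.}

\begin{thm}\label{thm:prime}
Let $R=\kk$ be a field and suppose that $\Gamma$ is not Dynkin. Then $\Lambda$ is infinite-dimensional and prime. If $\Gamma$ is wild, then the center of $\Lambda$ is $\kk$.
\end{thm}

\begin{thm}\label{thm:CY}
(a) Let $R$ be any commutative ring and suppose that $\Gamma$ is not Dynkin. Then $L\Lambda\to\Lambda$ is a quasi-isomorphism and $\Lambda$ is flat over $R$. The bimodule $\Lambda$ has a resolution of length $2$ by finitely generated projective bimodules, and
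\[
R\Hom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq\Lambda[-2].
\]
If $R$ is a field and $\Gamma$ is wild, this isomorphism is unique up to a scalar.

(b) If $R$ is a field and $\Gamma$ is Dynkin, then $L\Lambda\to\Lambda$ is a quasi-isomorphism only when $\Lambda=0$.
\end{thm}

Let now $X$ be a connected compact nodal curve with a duality structure and with intersection graph $\Gamma$. Let $\Lc$ be a line bundle on $X$, of degree $d_i$ on the $i$th component, and let $q\in\kk^*$. Take $q_i=q^{d_i}$. Theorems 4.3 and 5.3 of \cite{BK} identify $\Mc^{\Lc,q}(X,\emptyset)$ with the category of finite-dimensional $\Lambda$-modules.

\begin{thm}\label{thm:micro}
(a) This identification extends to an equivalence
\[
D\Mc^{\Lc,q}(X,\emptyset)\simeq\Dfd(L\Lambda).
\]

(b) The resulting functor $\Dfd(\Lambda)\to D\Mc^{\Lc,q}(X,\emptyset)$ is an equivalence if and only if $\Gamma$ is not Dynkin or $\Lambda=0$.
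\end{thm}

\spar{Legs.}
Until \S\ref{sec:CY} we work over a field $\kk$. Call a vertex \emph{thin} if it has genus $0$ and valence at most $2$, a loop counting twice. Suppose that $\Gamma$ is not of type $A$. Start at a thin vertex of valence $1$ and walk until the first vertex $v$ that is not thin. The thin vertices passed on the way form a \emph{leg} attached at $v$. The vertices that lie on no leg form the \emph{core}. Let $e$ be the sum of their idempotents.

Number the vertices of a leg $1,\dots,m$, going away from $v=0$. Orient its edges towards $v$, so that $a_i:i\to i-1$. Put
\[
\xi_i=(q_1\cdots q_i)^{-1},\qquad x=\sum_{i=0}^m\xi_i(e_i+a_{i+1}b_{i+1}),
\]
where $\xi_0=1$ and $a_{m+1}b_{m+1}=0$. Thus $xe_0$ is the factor that the leg contributes to $\rho_v$. After we replace $b_i$ by $\xi_{i-1}b_i$, the relations along the leg become
\begin{equation}\label{eq:leg}
a_ib_i=(x-\xi_{i-1})e_{i-1},\qquad b_ia_i=(x-\xi_{i-1})e_i,\qquad xe_m=\xi_me_m .
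\end{equation}
In particular, $x$ commutes with the $a_i$ and $b_i$. Put
\[
f_i=\prod_{0\le j<i}(x-\xi_j),\quad r_i=\prod_{i\le j\le m}(x-\xi_j),\quad \ab_i=a_1\cdots a_i,\quad \bb_i=b_i\cdots b_1 .
\]
Then $\ab_i\bb_i=f_ie_0$, and descending induction on $i$ gives $r_ie_i=0$. Every path from $j$ to $i$ inside the leg is a polynomial in $x$ times the shortest path $\gamma_{ij}$. The inverses of the elements $1+a_ib_i$ and $1+b_ia_i$ are polynomials in $x$ as well. For a core vertex $i$ we put $\ab_i=\bb_i=e_i$.

\spar{The core algebra.}
To each core vertex $v$ we assign a set of \emph{corners}. A corner $j$ has an order $n_j$ and carries an invertible element.

A leg of length $m$ attached at $v$ gives a corner of order $m+1$. It carries $xe_0$, subject to the equation $r_0=0$. All other corners have order $\infty$ and are called \emph{darts}. They come in pairs $h,\bar h$, one pair for each edge of the core and one for each handle $(\alpha,\beta)$. We write $v(h)$ for the vertex of the dart $h$ and $t_h$ for the element it carries, and we define $c_h$ and a polynomial $\lambda_h=\lambda_{\bar h}$ as follows:
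\[
\begin{array}{l|ccccc}
 & t_h & t_{\bar h} & c_h & c_{\bar h} & \lambda_h(t)\\ \hline
\text{edge} & 1+ab & 1+ba & a & b & t-1\\
\text{handle} & \alpha\beta\alpha^{-1} & \beta & \alpha & \alpha^{-1} & 1
\end{array}
\]
In both cases, and for both darts of the pair,
\begin{equation}\label{eq:darts}
c_ht_{\bar h}=t_hc_h,\qquad c_hc_{\bar h}=\lambda_h(t_h).
\end{equation}

The relation at $v$ says that a product of the corner elements or their inverses equals $q_v$. After inverting some of these elements and rescaling one, we arrive at the algebra
\begin{equation}\label{eq:H}
H_v=\kk\langle x_1^{\pm1},\dots,x_d^{\pm1}\rangle\big/\big(x_1\cdots x_d-1,\ p_1(x_1),\dots,p_d(x_d)\big).
\end{equation}
Here $p_j$ is a product of $n_j$ linear factors with nonzero roots if $n_j<\infty$, and $p_j=0$ otherwise. Put $C_j=\kk[x_j^{\pm1}]/(p_j)$. Let $\Lambda_0$ be the algebra generated by $H=\prod_vH_v$ and by elements $c_h\in e_{v(h)}\Lambda_0e_{v(\bar h)}$, subject to \eqref{eq:darts}.

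\begin{lem}\label{lem:core}
We have $\Lambda_0\simeq e\Lambda e$. The space $e_i\Lambda e_j$ is spanned by $\bb_i\Lambda_0\ab_j$ and, if $i$ and $j$ lie on the same leg, by $\kk[x]\gamma_{ij}$.
\end{lem}

\pf The description of paths inside a leg shows that $\Lambda_0\to e\Lambda e$ is onto, and gives the second statement. Any $\Lambda_0$-module $Y$ extends to a $\Lambda$-module. Indeed, place $f_ie_vY$ at the $i$th vertex of a leg attached at $v$, let $a_i$ be the inclusion, and let $b_i$ act by $x-\xi_{i-1}$. Then \eqref{eq:leg} holds. Taking $Y=\Lambda_0$ gives injectivity. \qed

\medskip
A core vertex either has $d\geq3$ corners, or has exactly two corners, both darts. In the latter case $H_v=\kk[t^{\pm1}]$, and we call $v$ \emph{annular}. For $d\geq3$ the inequality
\begin{equation}\label{eq:nonsph}
\sum_{j=1}^d\Big(1-\frac1{n_j}\Big)\geq2
\end{equation}
fails only if $\Gamma$ is Dynkin. We call $v$ \emph{hyperbolic} if it is strict. Equality holds for the orders
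\[
(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]
Suppose that $\Gamma$ is not Dynkin and has no hyperbolic vertex. Then the core is a single vertex of one of the last four types, or a cycle of annular vertices, or a chain of annular vertices (possibly empty) joining two vertices of type $(2,2,\infty)$. In all these cases $\Gamma$ is affine. So \emph{a wild graph has a hyperbolic vertex}.

\section{Polygon algebras}\label{sec:polygon}

In this section $H$ is a single algebra \eqref{eq:H} with $d\geq3$, satisfying \eqref{eq:nonsph}.

\spar{The Etingof-Rains basis.}
Let $W$ be the Coxeter group with generators $s_j$, $j\in\ZZ/d$, and relations $s_j^2=(s_js_{j+1})^{n_j}=1$. Let $W^+$ be its even subgroup. The group $W$ is generated by the reflections in the sides of a polygon $\Delta$ with angles $\pi/n_j$, where the angle $0$ means a vertex at infinity. The polygon lies in the hyperbolic plane if \eqref{eq:nonsph} is strict, and in the Euclidean plane otherwise. We fix an interior point $o\in\Delta$. No three of the $s_j$ generate a finite group.

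Let $\HH$ be the algebra generated by orthogonal idempotents $\eps_+,\eps_-$ with sum $1$ and by elements $s_j$, with relations
\[
s_j^2=1,\qquad s_j\eps_+=\eps_-s_j,\qquad p_j(s_js_{j+1}\eps_++s_{j+1}s_j\eps_-)=0 .
\]
Then $\HH$ is the algebra of $2\times2$ matrices over $\eps_+\HH\eps_+=H$, where $x_j=s_js_{j+1}\eps_+$. Let $n_j<\infty$ and $\eps=\eps_\pm$. Multiplying the last relation by an alternating word of length $n_j$, we get a deformed braid relation
\begin{equation}\label{eq:braid}
\underbrace{s_js_{j+1}\cdots}_{n_j}\,\eps=c\,\underbrace{s_{j+1}s_j\cdots}_{n_j}\,\eps+(\text{words of length}\leq n_j-2)\,\eps,\qquad c\in\kk^*.
\end{equation}
Let $F_m\subset\HH$ be spanned by the words of length at most $m$, multiplied by $\eps_\pm$. For each $w\in W$ choose a reduced word, and let $T_w\in\HH$ be its value.

\begin{prop}\label{prop:basis}
For any choice of reduced words, the elements $T_w\eps_\pm$ form a basis of $\HH$. If $m=l(u)+l(w)$, then
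\[
T_uT_w\eps\in\begin{cases}\kk^*T_{uw}\eps+F_{m-2}&\text{if }l(uw)=m,\\ F_{m-2}&\text{otherwise.}\end{cases}
\]
\end{prop}

\pf Spanning and the product rule follow from \eqref{eq:braid} and Tits' theorem on braid moves. They do not require \eqref{eq:nonsph}. They also hold over $\ZZ[\zeta^{\pm1}]$, where the roots $\zeta$ of the $p_j$ are treated as independent invertible variables.

Etingof and Rains \cite[Prop.~3.2, Thm.~3.5]{ER} proved that the $T_w$ are linearly independent over $\CC[\zeta^{\pm1}]$ whenever no three generators of $W$ generate a finite group. Their algebra $H\oplus Hs_1$ is our $\eps_+\HH$, and interchanging $\eps_+$ with $\eps_-$ only inverts the roots. So we have a basis over $\ZZ[\zeta^{\pm1}]$, and we specialize it to $\kk$. \qed

\medskip
For $w\in W^+$ we write simply $T_w$ for the basis element $T_w\eps_+$ of $H$.

\spar{Restriction to the corners.}

\begin{prop}\label{prop:cosets}
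(a) $H$ is free as a left $C_j$-module and as a right $C_j$-module, with bases containing $1$. The rank is at least $2$, and it is infinite in the hyperbolic case.

(b) Let $n_j<\infty$. Then $H$ is a projective $(C_j,C_{j'})$-bimodule for every $j'\neq j$, and $H/C_j$ is a projective $(C_j,C_j)$-bimodule.
\end{prop}

\pf For a set $J$ of generators let $\HH_J$ be the subalgebra generated by $J$ and $\eps_\pm$. It has the basis $T_u\eps_\pm$, $u\in W_J$. Take $J=\{s_j,s_{j+1}\}$. Then $\HH_J$ is the matrix algebra over $\eps_+\HH_J\eps_+=C_j$.

(a) By Proposition \ref{prop:basis}, the $T_y$ with $y$ shortest in $W_Jy$ form a basis of $\HH$ as a left $\HH_J$-module. So $H$ is a free left $C_j$-module with a basis that is indexed by $W_J\backslash W$ and contains $1$. In the hyperbolic case this set is infinite, because $W_J$ is virtually cyclic and $W$ is not. The right side is symmetric.

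(b) Let $J'=\{s_{j'},s_{j'+1}\}$, and consider the filtration $\Gc_m=\HH_JF_m\HH_{J'}$ by bimodules. By the product rule, $\Gc_m/\Gc_{m-1}$ is generated by the $T_w$ for which $w$ has length $m$ and is shortest in $W_JwW_{J'}$. For such $w$ put $J_w=J\cap wJ'w^{-1}$, and let $Z_w$ be the image of $T_w\HH_{J'}$ in $\Gc_m/\Gc_{m-1}$.

If $s\in J_w$, then $sw=ws'$ with $s'\in J'$. So $sT_w\eps\in\kk^*T_ws'\eps+F_{m-1}$, and $Z_w$ is a left $\HH_{J_w}$-module. It follows that $\Gc_m$ is spanned by the products $T_uT_wT_y\eps_\pm$ in which $l(w)\leq m$, the element $u\in W_J$ is shortest in $uW_{J_w}$, and $y\in W_{J'}$. The elements $uwy$ are distinct and the lengths add, so these products are linearly independent. Therefore
\[
\Gc_m/\Gc_{m-1}=\bigoplus_{l(w)=m}\HH_J\otimes_{\HH_{J_w}}Z_w ,
\]
and $Z_w$ is free of rank one over $\HH_{J'}$.

If $|J_w|\leq1$, then $\HH_{J_w}$ is $\kk\times\kk$ or $\operatorname{Mat}_2(\kk)$, hence separable. The corresponding term is then a direct summand of the free bimodule $\HH_J\otimes_\kk Z_w$.

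If $J_w=J$, then $W_J\subset wW_{J'}w^{-1}$. Since $|W_J|\geq4$, the group $W_{J'}$ is not infinite dihedral, so it fixes the vertex $j'$ of $\Delta$. The only fixed point of $W_J$ is the vertex $j$. Hence $w$ takes the vertex $j'$ to the vertex $j$. As $\Delta$ is a strict fundamental domain, $j=j'$ and $w=1$. This term is $\Gc_0=\HH_J$. It remains to multiply by $\eps_+$ on both sides. \qed

\spar{Hyperbolic polygons.}

\begin{prop}\label{prop:hyp}
If the inequality \eqref{eq:nonsph} is strict, then $H$ is prime and its center is $\kk$.
\end{prop}

\begin{lem}\label{lem:hyp}
Let $u_1,u_2\in W^+$, and let $Y,Y'\subset W^+$ be finite sets with $1\notin Y$. There is $w\in W^+$ such that
\[
l(u_1wu_2)=l(u_1)+l(w)+l(u_2),\qquad w^{-1}Yw\cap Y'=\emptyset .
\]
\end{lem}

\pf Let $O(u)$ be the set of points of the circle at infinity that lie strictly on the same side as $o$ of every wall separating $o$ from $uo$. It is open. It is nonempty, since for $u\neq1$ it contains the end of the ray from $uo$ through $o$.

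The group $W^+$ has finite covolume. So the pairs $(\gamma^+,\gamma^-)$ of attracting and repelling fixed points of its hyperbolic elements $\gamma$ are dense in the square of the circle. Choose $\gamma$ such that $\gamma^+\in O(u_1^{-1})$, $\gamma^-\in O(u_2)$, and no element of $Y$ fixes $\gamma^+$.

Put $w=\gamma^m$ with $m$ large. Then $wo$ and $wu_2o$ are close to $\gamma^+$, and $w^{-1}o$ is close to $\gamma^-$. So each wall separates at most one of the pairs $(u_1^{-1}o,o)$, $(o,wo)$, $(wo,wu_2o)$. This means that the lengths add. Finally, if $\gamma^{-m}y\gamma^m\in Y'$ for infinitely many $m$, then $y$ commutes with a nontrivial power of $\gamma$ and so fixes $\gamma^+$. This is excluded for $y\in Y$. \qed

\medskip
\noindent{\sl Proof of Proposition \ref{prop:hyp}:}
Let $a_1,a_2\in H$ be nonzero. Let $U_i\subset W^+$ be the support of the leading form of $a_i$ for the filtration $F$, and fix $u_i\in U_i$. Apply the lemma with
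\[
Y=\{u^{-1}u_1:u\in U_1,\ u\neq u_1\},\qquad Y'=U_2u_2^{-1}.
\]
Then $u_1wu_2$ has only one expression as an element of $U_1wU_2$. So $T_{u_1wu_2}$ occurs in $a_1T_wa_2$ with a nonzero coefficient, and $H$ is prime.

Suppose that $a_1$ is central and not a scalar, so that $u_1\neq1$. Apply the lemma with $u_2=1$, $Y=\{u_1\}$, $Y'=U_1$. Then $T_{u_1w}$ occurs in $a_1T_w$ but not in $T_wa_1$, a contradiction. \qed

\spar{Euclidean triangles.}
Here the length filtration is not enough, and we use a polygonal norm on the plane instead.

\begin{prop}\label{prop:euc}
For the orders $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ the algebra $H$ is prime.
\end{prop}

\pf Let $D$ be the set of vertices of the tiling of the plane by copies of $\Delta$. Consider a path $\gamma$ from $o$ to $go$, $g\in W^+$, that avoids $D$. The types of the sides it crosses form an even word. Its value $[\gamma]\in H$ depends only on the homotopy class of $\gamma$, and $[\gamma][\delta]=[\gamma\cdot g\delta]$.

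We use broken lines as paths. We allow them to pass through a point $p\in D$, provided we record the angle $\theta$ through which they wind around $p$. Thus $\theta=\pm\pi$ for a path that goes straight on, leaving $p$ on one side or the other. If $p$ has order $n$, we can change $\theta$ by a multiple of $2\pi/n$, rotating the rest of the path about $p$. Write $\gamma_\theta$ for the resulting paths. The defining relation at this corner reads
\begin{equation}\label{eq:wind}
\sum_{i=0}^nc_i\,[\gamma_{\theta-2\pi i/n}]=0,\qquad c_i\in\kk,\quad c_0c_n\neq0 .
\end{equation}
The segment from $o$ to $go$, with all angles equal to $\pi$, crosses each wall at most once. So it gives a reduced word, and we take its value as $T_g$.

Let $\bar g$ be the linear part of $g\in W^+$. These linear parts form a cyclic group $Z$ of order $3$, $4$ or $6$. Choose a real linear form $\varphi$ that is injective on the countable group $V$ generated by the vectors $\zeta(go-o)$, for $\zeta\in Z$ and $g\in W^+$. Put
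\[
\|v\|=\max_{\zeta\in Z}\varphi(\zeta v).
\]
This function is convex, $Z$-invariant and positive for $v\ne0$. Its open cones of linearity are permuted simply transitively by $Z$, and they contain all nonzero vectors of $V$. Let $\|\gamma\|$ be the corresponding length of a broken line. Let $F^r$ be the span of the $T_g$ with $\|go-o\|\leq r$.

\smallskip
\emph{Step 1: $[\gamma]\in F^{\|\gamma\|}$ for every $\gamma$.} Count each passage through $D$ as a vertex of $\gamma$. Call an inner vertex $y$ \emph{loose} if $y\notin D$ or $|\theta|<\pi$. Let $y',y''$ be its neighbors. We can pull a loose vertex tight: take the convex hull of $y'$, $y''$ and the points of $D-\{y\}$ in the triangle $y'yy''$, and replace $y'yy''$ by the boundary chain of this hull that faces $y$. This is a homotopy, and all new vertices lie in $D$. By convexity it does not increase $\|\gamma\|$. If $y\in D$, it strictly decreases the Euclidean length.

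So we may assume that all inner vertices lie in $D$. The Euclidean lengths of such paths form a discrete set, and we use induction on this length. By \eqref{eq:wind}, $[\gamma]$ is a combination of paths that have the same two lengths as $\gamma$ and have all angles in $(-\pi,\pi]$. Such a path either has a loose vertex and can be shortened, or is a segment defining some $T_g$. This proves Step 1.

In particular $F^rF^{r'}\subset F^{r+r'}$. Moreover, suppose that the two directions at a loose vertex lie in different open cones. Cutting off this vertex strictly decreases $\|\gamma\|$, so $[\gamma]\in F^r$ for some $r<\|\gamma\|$.

\smallskip
\emph{Step 2: the graded algebra.} For $g\neq1$ let $K(g)$ be the open cone containing $go-o$, and put $K'(g)=\bar g^{-1}K(g)$. We claim that in the associated graded algebra, for $g,h\neq1$,
\[
T_gT_h\in\kk^*T_{gh}\ \text{ if }K'(g)=K(h),\qquad T_gT_h=0\ \text{ otherwise.}
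\]
The product is represented by the broken line $o,\,go,\,gho$. In the second case its two directions lie in different cones, and the last remark of Step 1 applies.

In the first case both directions lie in $K=K(g)$. Move the middle vertex to the segment $[o,gho]$, avoiding $D$ and keeping both directions in $K$. The length $\|\gamma\|$ stays constant. When the path sweeps across a point of $D$, its angle there changes between $\pi$ and $-\pi$. Apply \eqref{eq:wind} with $\theta=\pi$. Each term with $0<i<n$ has a loose vertex whose directions lie in different cones, so it vanishes in the graded algebra. Thus the class of the path is only multiplied by a nonzero scalar. This proves the claim. In this case also $K(gh)=K(g)$ and $K'(gh)=K'(h)$.

\smallskip
\emph{Step 3.} Let $a,b\in H$ be non-scalar, with leading forms $\bar a,\bar b$. Two vectors of $V$ that lie in the same cone and have the same norm are equal, by the choice of $\varphi$. Hence the elements $g$ occurring in $\bar a$ have distinct cones $K'(g)$, and the elements $h$ occurring in $\bar b$ have distinct cones $K(h)$. Fix one such $g$ and one such $h$.

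There is $w\in W^+$ with $K(w)=K'(g)$ and $K'(w)=K(h)$: choose the required linear part and compose with a long translation. By Step 2, $\bar aT_w\bar b$ is a nonzero multiple of $T_{gwh}$. So $aT_wb\neq0$. \qed

\section{Gluing along the nodes}\label{sec:gluing}

In this section $\Gamma$ is not Dynkin. In parts A and B we use only that each $H_v$ is annular or satisfies \eqref{eq:nonsph}, that the darts connect all the vertices, and that the polynomials $\lambda_h$ are nonzero.

\spar{A normal form.}
Filter $\Lambda_0$ by the number of factors $c_h$. A \emph{route} is a sequence of darts $\pi=(h_1,\dots,h_n)$, $n\geq1$, such that $v(\bar h_i)=v(h_{i+1})$, and such that $h_{i+1}\neq\bar h_i$ whenever this vertex is annular. We say that $\pi$ \emph{turns back} at $i$ if $h_{i+1}=\bar h_i$.

Identify $C_h$ and $C_{\bar h}$ with $C=\kk[t^{\pm1}]$ by means of $t_h$ and $t_{\bar h}$. Put
\[
M_\pi=H_{v(h_1)}\otimes_CN_1\otimes_C\cdots\otimes_CN_{n-1}\otimes_CH_{v(\bar h_n)} .
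\]
Here $N_i=H_{v(\bar h_i)}/C_{\bar h_i}$ if $\pi$ turns back at $i$, and $N_i=H_{v(\bar h_i)}$ otherwise. The $i$th tensor sign identifies $C_{h_i}$ on its left with $C_{\bar h_i}$ on its right. By Proposition \ref{prop:cosets}(a), all the factors are nonzero and are free over $C$ on each side. The same then holds for their tensor products.

\begin{prop}\label{prop:normal}
The map $\eta_0\otimes\cdots\otimes\eta_n\mapsto\eta_0c_{h_1}\eta_1\cdots c_{h_n}\eta_n$ gives an isomorphism $H\oplus\bigoplus_\pi M_\pi\simeq\gr\Lambda_0$.
\end{prop}

\pf By \eqref{eq:darts} the map is well defined and onto. For each dart $h$ choose a basis $X_h\ni1$ of $H_{v(h)}$ as a left $C_h$-module. Call a word
\[
\omega=c_{h_1}y_1c_{h_2}y_2\cdots c_{h_n}y_n
\]
\emph{normal} if $(h_1,\dots,h_n)$ is a route, $y_i\in X_{\bar h_i}$, and $y_i\neq1$ where the route turns back. It suffices to show that the normal words and $1$ are independent over $H$ on the left.

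Consider the left $H$-module $Y=H\oplus\bigoplus_\omega H_{v(h_1)}\,\omega$, with the $\omega$ taken as formal symbols. Every element of $e_{v(\bar h)}Y$ is uniquely a sum of terms $\phi(t_{\bar h})\,y\,\omega$, where $\phi\in C$, $y\in X_{\bar h}$, and $\omega$ is normal or empty. Define
\[
c_h\cdot\phi(t_{\bar h})\,y\,\omega=\begin{cases}\phi(t_h)\lambda_h(t_h)\,y_1\omega'&\text{if }y=1\text{ and }\omega=c_{\bar h}y_1\omega',\\ \phi(t_h)\,c_hy\omega&\text{otherwise.}\end{cases}
\]
The first relation in \eqref{eq:darts} is clear. When we apply $c_h$ and then $c_{\bar h}$, exactly one of the two steps falls under the first case, which gives the second relation. So $Y$ is a $\Lambda_0$-module. The element $\eta\omega\in\Lambda_0$ sends $1\in Y$ to $\eta\omega\in Y$, and this proves independence. \qed

\medskip
Let ${}'M_\pi\subset M_\pi$ and $M'_\pi\subset M_\pi$ be the subspaces obtained by setting the first, respectively the last, tensor factor equal to $1$. Recall that a tensor product of nonzero elements of free $C$-modules is nonzero, because $C$ is a commutative domain.

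\begin{lem}\label{lem:join}
Let $\pi\sigma$ be a route, whose two parts meet at the vertex $v$. Let $y\in M_\pi$ and $z\in M_\sigma$ be nonzero, and suppose that $y\in M'_\pi$ or $z\in{}'M_\sigma$. Then $y\eta z\neq0$ in $\gr\Lambda_0$ for some $\eta\in H_v$.
\end{lem}

\pf By symmetry we may assume that $z\in{}'M_\sigma$. If the route does not turn back at the junction, then $M_{\pi\sigma}=M_\pi\otimes_C{}'M_\sigma$ and $\eta=1$ works. If it does, then
\[
M_{\pi\sigma}=(M_\pi/M'_\pi)\otimes_C{}'M_\sigma,\qquad M_\pi/M'_\pi=M'_\pi\otimes_C(H_v/C).
\]
Take $\eta=1$ if $y\notin M'_\pi$, and take any $\eta\notin C$ if $y\in M'_\pi$. \qed

\spar{Primeness and the center of the core.}

\begin{prop}\label{prop:core}
(a) The algebra $\Lambda_0$ is prime.

(b) If $v$ is hyperbolic, then the center of $e_v\Lambda_0e_v$ is $\kk e_v$.
\end{prop}

\pf (a) Suppose first that there are darts and that some vertex is not annular. A route passes straight through each annular vertex, and may continue along any dart at the other vertices. Since the core is connected, any two routes $\pi,\pi'$ can be joined to a route $\pi\sigma\pi'$, with $\sigma=(h_1,\dots,h_n)$ and $n\geq1$.

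Let $a,b\in\Lambda_0$ be nonzero. Multiplying by some $c_h$ if necessary, we may assume that both have positive degree. Choose nonzero components $y\in M_\pi$ and $z\in M_{\pi'}$ of their leading forms. Repeated use of Lemma \ref{lem:join} gives an element $w=\eta_0c_{h_1}\eta_1\cdots c_{h_n}\eta_n$ with $ywz\neq0$ in $\gr\Lambda_0$. This product is the component of $awb$ in $M_{\pi\sigma\pi'}$. So $awb\neq0$.

Suppose next that all vertices are annular, so that they form a cycle. Grade $\Lambda_0$ by the signed number of steps around the cycle. By Proposition \ref{prop:normal}, each nonzero homogeneous piece of $e_v\Lambda_0e_{v'}$ is free of rank one over $C$. Since $\lambda_h\neq0$, the product of two composable nonzero homogeneous elements is nonzero. Taking top degrees, we see that $\Lambda_0$ is prime.

Suppose finally that there are no darts, so that $\Lambda_0=H_v$. Propositions \ref{prop:hyp} and \ref{prop:euc} cover all cases except $(2,2,2,2)$. In that case join two vertices of type $(2,2,\infty)$ by one pair of darts with $\lambda=1$, splitting the relation $x_1x_2x_3x_4=1$ in the middle. The resulting algebra is prime by the first case, and $H_v$ is its corner at either vertex. A corner of a prime ring is prime.

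(b) Let $z$ be central in $e_v\Lambda_0e_v$. If $z$ has degree $0$, it is central in $H_v$, and Proposition \ref{prop:hyp} applies. Otherwise let $z_\pi\neq0$ be a component of its leading form. The route $\pi$ begins and ends at $v$, and $\pi\pi$ is again a route because $v$ is not annular.

Fix a nonzero $y\in{}'M_\pi$. For every $\eta\in H_v$, the element $z$ commutes with a lift of $\eta y$. Taking components in $M_{\pi\pi}=H_v\otimes_C{}'M_{\pi\pi}$, we get
\[
z_\pi\eta y=\eta\otimes(yz_\pi).
\]
We have $z_\pi\in U\otimes_C{}'M_\pi$, where $U\subset H_v$ is spanned over $C$ by finitely many members of a right basis. The left side of the identity lies in $U\otimes_C{}'M_{\pi\pi}$. So whenever it is nonzero, $\eta\in U$.

Thus $H_v$ is the union of the two subspaces $U$ and $\{\eta:z_\pi\eta y=0\}$. The first is proper because $H_v$ has infinite rank over $C$. The second is proper by Lemma \ref{lem:join}. But a vector space is never the union of two proper subspaces. \qed

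\spar{Putting the legs back.}

\begin{lem}\label{lem:legs}
For all vertices $i,i'$ of $\Gamma$, the map $e_i\Lambda e_{i'}\to\Lambda_0$, $u\mapsto\ab_iu\bb_{i'}$, is injective.
\end{lem}

\pf If $i$ lies on a leg, let $v$ be the vertex at which the leg is attached, and let $B=C_j$ be the algebra of the corresponding corner. If $i$ is in the core, put $v=i$, $B=\kk$, $f_i=1$, $r_i=0$. In both cases the annihilator of $f_i$ in $B$ is generated by $r_i$. Define $v'$ and $B'$ from $i'$ in the same way.

We claim that the $(B,B')$-bimodule $e_v\Lambda_0e_{v'}$ is projective, except when $i$ and $i'$ lie on the same leg, in which case it is $B\oplus Y$ with $Y$ projective. It is enough to check the pieces of $\gr\Lambda_0$. For the piece $H_v$ this is Proposition \ref{prop:cosets}. Any other piece has the form $H_v\otimes_CM$, where $M$ is a free right $B'$-module. By the same proposition, $H_v$ is a projective $(B,C)$-bimodule. So $H_v\otimes_CM$ is a summand of a direct sum of copies of $B\otimes_\kk M$. This proves the claim. In the non-exceptional case put $Y=e_v\Lambda_0e_{v'}$.

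By Lemma \ref{lem:core} we can write $u=\bb_iy\ab_{i'}+\phi(x)\gamma_{ii'}$ with $y\in Y$, where the second term is present only in the exceptional case. Then
\[
\ab_iu\bb_{i'}=f_iyf_{i'}+\phi f_{\max(i,i')}\in Y\oplus B .
\]
Suppose that this is zero. Since $Y$ is projective, $f_iyf_{i'}=0$ implies $y\in r_iY+Yr_{i'}$, as one sees for $Y=B\otimes B'$. Hence $\bb_iy\ab_{i'}=0$. Further, $\phi$ is divisible by $r_{\max(i,i')}$, which kills $\gamma_{ii'}$. So $u=0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:prime}.}
By Lemma \ref{lem:legs}, every nonzero ideal of $\Lambda$ meets $\Lambda_0$ nontrivially. Since $\Lambda_0$ is prime, so is $\Lambda$. It contains the infinite-dimensional algebras $H_v$.

If $\Gamma$ is wild, choose a hyperbolic vertex $v$. A central element $z\in\Lambda$ satisfies $ze_v=ce_v$ for some $c\in\kk$, by Proposition \ref{prop:core}(b). Then $(z-c)\Lambda e_v=0$, and primeness gives $z=c$. \qed

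\section{The Calabi-Yau property}\label{sec:CY}

\spar{The bimodule complex.}
In this part $\Gamma$ is arbitrary. Let $\delta$ be the universal derivation over $S$. Since $A$ is a localization of a path algebra, its bimodule of 1-forms is projective, freely generated by the $\delta u$, where $u$ runs over the arrows $a,b,\alpha,\beta$. Consider the complex of finitely generated projective $\Lambda$-bimodules
\[
P:\qquad \bigoplus_i\Lambda e_i\otimes e_i\Lambda\longrightarrow\bigoplus_u\Lambda\,\delta u\,\Lambda\longrightarrow\Lambda\otimes_S\Lambda ,
\]
with terms $P_2,P_1,P_0$ and differentials $e_i\otimes e_i\mapsto\delta\rho_i$ and $\delta u\mapsto u\otimes1-1\otimes u$. In genus $0$ it was introduced in \cite{CBS}.

The 1-forms of $L\Lambda$ are freely generated by the $\delta u$ and the $\delta\tau_i$. The standard resolution of $L\Lambda$ by its 1-forms and $L\Lambda\otimes_SL\Lambda$ therefore shows that, if $\Lambda$ is flat over $R$,
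\begin{equation}\label{eq:P}
P\simeq\Lambda\otimes^{L}_{L\Lambda}\Lambda .
\end{equation}

\begin{lem}\label{lem:hurewicz}
Let $R$ be a field. Then $H_0(P)=\Lambda$ and $H_1(P)=0$. The map $L\Lambda\to\Lambda$ is a quasi-isomorphism if and only if $H_2(P)=0$.
\end{lem}

\pf Let $Q$ be the cone of $L\Lambda\to\Lambda$. Its cohomology lies in degrees $\leq-2$ and consists of $\Lambda$-modules. The functor $\Lambda\otimes^L_{L\Lambda}-$ does not change the highest nonzero cohomology group of $Q$. By \eqref{eq:P} it takes $Q$ to the cone of a map $\Lambda\to P$, which is split by the multiplication $P\to\Lambda$. All the statements follow. \qed

\medskip
The next lemma is a weak form of the self-duality of $P$, which was proved in genus $0$ in \cite{KS}. For a bimodule $M$ let $M^\Lambda$ be the set of its central elements.

\begin{lem}\label{lem:H2}
Over any $R$, we have $H_2(M\otimes_{\Lambda^e}P)\simeq M^\Lambda$, naturally in the bimodule $M$.
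\end{lem}

\pf A 2-chain is a family $m=(m_i)$ with $m_i\in e_iMe_i$. Its boundary is $\sum_i\langle m_i,\delta\rho_i\rangle$, where $\langle m,y\,\delta u\,y'\rangle=(y'my)\,\delta u$. Write $\rho_i=y_1\cdots y_N$, counting each commutator as four factors. Put $\mu_1=q_im_i$ and $\mu_{j+1}=y_j^{-1}\mu_jy_j$. Since $\rho_i=q_ie_i$ in $\Lambda$,
\[
\langle m_i,\delta\rho_i\rangle=\sum_j\langle\mu_j,\ \delta y_j\,y_j^{-1}\rangle .
\]

Consider an edge, and put $t=1+ab$, $t'=1+ba$. Let $\mu$ and $\mu'$ be the elements attached to the factors $t$ and $t'^{-1}$. Put $\nu=t^{-1}\mu$ and $\nu'=\mu't'^{-1}$. The coefficients of $\delta a$ and $\delta b$ in the boundary are
\[
b\nu-\nu'b,\qquad \nu a-a\nu' .
\]
If both vanish, then $\nu$ commutes with $t$ and $\nu'$ commutes with $t'$. Hence so do $\mu$ and $\mu'$ respectively, and $\mu a=a\mu'$, $b\mu=\mu'b$.

Consider a handle, and let $\mu_1,\dots,\mu_4$ now be the elements attached to $\alpha,\beta,\alpha^{-1},\beta^{-1}$. The coefficients of $\delta\alpha$ and $\delta\beta$ are
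\[
(\mu_2-\mu_3)\alpha^{-1},\qquad(\mu_3-\mu_4)\beta^{-1}.
\]
If both vanish, then $\mu_2$ commutes with $\beta$ and $\alpha$, and $\mu_1=\mu_2$.

So if $m$ is a cycle, each $\mu_j$ commutes with $y_j$. All the $\mu_j$ at the vertex $i$ are then equal to $q_im_i$, and $\sum_iq_im_i$ commutes with every arrow. Conversely, if $\sum_iq_im_i$ is central, then all the above coefficients vanish. \qed

\begin{lem}\label{lem:dual}
Over any $R$, if $P$ is a resolution of $\Lambda$, then $R\Hom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq\Lambda[-2]$.
\end{lem}

\pf Let $P^\vee=\Hom_{\Lambda^e}(P,\Lambda^e)$. By Lemma \ref{lem:H2}, the cokernel of $P_1^\vee\to P_2^\vee$ represents the functor $M\mapsto M^\Lambda$. So it is isomorphic to $\Lambda$, which means that $\Ext^2_{\Lambda^e}(\Lambda,\Lambda^e)\simeq\Lambda$. The same lemma gives $\Hom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq H_2(P)=0$.

Finally, $P_1^\vee\to P_2^\vee$ is a projective presentation of $\Lambda$, and $P_0^\vee$ maps into its kernel. Hence $\Ext^1_{\Lambda^e}(\Lambda,\Lambda^e)$ embeds into the middle cohomology of $\Hom_{\Lambda^e}(P^\vee,\Lambda^e)=P$, which is zero. \qed

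\spar{Proof of Theorem \ref{thm:CY}.}
(a) Let first $R=\kk$ be a field. By Lemma \ref{lem:H2}, $H_2(P)\simeq(\Lambda\otimes\Lambda)^\Lambda$. Suppose that $\sum u_i\otimes u_i'$ is a nonzero central element, with the $u_i'$ linearly independent. The identity
\[
\sum au_i\otimes u'_i=\sum u_i\otimes u'_ia,\qquad a\in\Lambda,
\]
shows that the $u_i$ span a nonzero finite-dimensional left ideal. A nonzero left ideal of a prime ring is a faithful module. So $\Lambda$ would be finite-dimensional, contrary to Theorem \ref{thm:prime}. Thus $H_2(P)=0$, and $L\Lambda\simeq\Lambda$ by Lemma \ref{lem:hurewicz}.

Next let $R=\ZZ[q_i^{\pm1}]$ be the universal ring of parameters. The algebra $A$ is free over $R$. Indeed, it is obtained from group algebras of free groups by adjoining, for the edges, elements $c_h$ subject to \eqref{eq:darts}, and the proof of Proposition \ref{prop:normal} applies to it over any ring. So $L\Lambda$ is a complex of free $R$-modules.

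Call an $R$-module $N$ \emph{good} if $L\Lambda\otimes_RN$ has no cohomology in negative degrees. Good modules are closed under extensions and filtered colimits. We have just seen that all residue fields $\kappa(\pp)$ are good. We show that each $R/\pp$ is good, by descending induction on the prime $\pp$. The module $\kappa(\pp)/(R/\pp)$ is a filtered colimit of iterated extensions of modules $R/\pp'$ with $\pp'\supsetneq\pp$, so it is good. The long exact sequence then shows that $R/\pp$ is good.

Hence all $R$-modules are good. This means that $L\Lambda$ is a free resolution of $\Lambda$ and that $\Lambda$ is flat. Both properties survive base change, so they hold over every commutative ring. By \eqref{eq:P}, $P$ is then a resolution of $\Lambda$, and Lemma \ref{lem:dual} applies. Two isomorphisms with $\Lambda[-2]$ differ by a central unit, so the uniqueness follows from Theorem \ref{thm:prime}.

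(b) In the Dynkin case $\Lambda$ is finite-dimensional. For types $D$ and $E$ the group $W$ is finite, and this follows from Lemma \ref{lem:core} and the spanning part of Proposition \ref{prop:basis}. For type $A$, regard all vertices except one end as a leg. Then $\Lambda$ is spanned by the $\kk[x]\gamma_{ij}$, and $x$ is algebraic.

Suppose that $P$ is a resolution, and take $M=\Hom_\kk(\Lambda,\Lambda)=\Lambda\otimes\Lambda^*$. Then $H_2(M\otimes_{\Lambda^e}P)=\operatorname{Tor}_2^\Lambda(\Lambda^*,\Lambda)=0$. On the other hand, $M^\Lambda$ contains the identity map. By Lemma \ref{lem:H2}, $\Lambda=0$. \qed

\spar{The universal twist.}
Take $R=\kk[\mathbf q^{\pm1}]$ and $q_i=\mathbf q^{d_i}$. Then $\Lambda$ is the universal algebra $\Lambda^\Lc(X)$ of \cite[\S5C]{BK}, whose dg version was expected there to be 3-Calabi-Yau.

\begin{cor}
If $\Gamma$ is not Dynkin, then $\Lambda^\Lc(X)$ is quasi-isomorphic to its dg version and is a 3-Calabi-Yau algebra over $\kk$.
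\end{cor}

\pf Put $E=\Lambda\otimes_\kk\Lambda^{\mathrm{op}}$. By flatness, $\mathbf q\otimes1-1\otimes\mathbf q$ is a central non-zero-divisor in $E$, and the quotient is $\Lambda^e=\Lambda\otimes_R\Lambda^{\mathrm{op}}$. So $\Lambda$ is perfect over $E$, and
\[
R\Hom_E(\Lambda,E)\simeq R\Hom_{\Lambda^e}(\Lambda,\Lambda^e)[-1]\simeq\Lambda[-3].\qquad\qed
\]

\section{Microlocal complexes}\label{sec:micro}

We now prove Theorem \ref{thm:micro}. As in the proof of \cite[Thm.~1.9]{BK}, microlocal complexes are glued from local data as a homotopy limit of dg-categories.

\spar{The punctured curve.}
Remove a small closed disk from the smooth part of each component of $X$, and call the result $X^\circ$. The bundle $\Lc$ is trivial over $X^\circ$, so the twist can be ignored there. The proofs of \cite[Thms.~4.3, 5.3]{BK} identify $\Mc(X^\circ,\emptyset)$ with the category of finite-dimensional $A$-modules, in such a way that the monodromy around the $i$th hole is $\rho_i$.

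\begin{lem}\label{lem:open}
This identification extends to an equivalence $D\Mc(X^\circ,\emptyset)\simeq\Dfd(A)$.
\end{lem}

\pf Both categories have bounded $t$-structures, and their hearts are identified. If $\Ext^n$ between objects of the heart vanishes for all $n\geq2$, then such a category is the bounded derived category of its heart. Indeed, the realization functor is bijective on $\Ext^0$ and $\Ext^1$ and injective on $\Ext^2$, so the heart is hereditary. The vanishing holds in $\Dfd(A)$, since the 1-forms of $A$ are projective.

The curve $X^\circ$ is glued, along contractible sets of smooth points, from disks, annuli and neighborhoods of nodes. Local systems on the gluing sets have no higher Ext groups. By the Mayer-Vietoris sequence, it is enough to prove the vanishing on each piece. For disks and annuli it is clear.

Near a node, the heart consists of perverse sheaves on a disk that are smooth outside the origin. Its simple objects are the constant sheaf, the skyscraper $\kk_0[-1]$, and the sheaves $j_!V=Rj_*V$, where $V$ is a nontrivial irreducible local system on the punctured disk. Among the first two, the only nonzero higher groups are one $\Ext^1$ in each direction. By adjunction, Ext groups involving $j_!V$ are cohomology groups of a circle with coefficients in a local system, and these vanish in degrees $\geq2$. \qed

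\spar{Proof of Theorem \ref{thm:micro}.}
(a) We recover $X$ from $X^\circ$ by attaching disks along annuli. On the $i$th annulus, the trivializations of $\Lc$ over $X^\circ$ and over the disk differ by a function of winding number $d_i$. So a complex on the disk restricts to a complex with scalar monodromy $q_i=q^{d_i}$.

The restriction functors to the annuli are $t$-exact functors between bounded derived categories of hearts. They are therefore determined by their values on the hearts, by the universal property of $D^b$ \cite[\S7.4]{BCKW}. With Lemma \ref{lem:open} this gives
\[
D\Mc^{\Lc,q}(X,\emptyset)\simeq\Dfd(A)\times^h_{\Dfd(S[t^{\pm1}])}\Dfd(S).
\]
Here the two functors are restriction of scalars along $te_i\mapsto\rho_i$ and along $te_i\mapsto q_ie_i$.

For a dg-category with object set $I$, the category $\Dfd$ consists of its functors to perfect complexes over $\kk$. So $\Dfd$ takes homotopy pushouts to homotopy fiber products \cite{To}. To compute the pushout of $A\leftarrow S[t^{\pm1}]\to S$, replace $S$ by the quasi-isomorphic free extension $S[t^{\pm1}]\langle\tau_i\rangle$, with $d\tau_i=(t-q_i)e_i$. The result is $L\Lambda$.

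(b) If $\Gamma$ is not Dynkin, then $L\Lambda\simeq\Lambda$ by Theorem \ref{thm:CY}(a). If $\Lambda=0$, then $L\Lambda$ is acyclic. In both cases the statement follows from (a).

Let $\Gamma$ be Dynkin and $\Lambda\neq0$. Then $\Lambda$ is itself an object of $\Dfd(\Lambda)$, and $H_2(P)\neq0$ by Theorem \ref{thm:CY}(b) and Lemma \ref{lem:hurewicz}. As a complex of left modules, $P\simeq\Lambda\oplus H_2(P)[2]$. By \eqref{eq:P},
\[
\Ext^2_{L\Lambda}(\Lambda,\Lambda)=\Hom_\Lambda(H_2(P),\Lambda).
\]
This is nonzero, because $H_2(P)$ is a nonzero submodule of a projective module. Since $\Ext^2_\Lambda(\Lambda,\Lambda)=0$, the functor is not fully faithful. \qed

\section{Further directions}

\spar{Free product decompositions.}
Kaplan and Schedler proposed to deduce the vanishing and the Calabi-Yau property from a linear decomposition of $A$ as a free product of $\Lambda$ and $S[t^{\pm1}]$, see \cite[Conj.~1.5]{KS}. Our proof goes around this auxiliary conjecture and does not settle it. It would be interesting to know whether the normal forms of \S\S\ref{sec:polygon}--\ref{sec:gluing} lift to such a decomposition.

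\spar{Other singularities.}
For the Kodaira fibers of types II, III and IV, which are not nodal, Lekili \cite{Le} found algebras that play the role of $\Lambda$. Lemmas \ref{lem:hurewicz} and \ref{lem:H2} suggest that for general plane curve singularities, too, the question to ask is whether such an algebra has finite-dimensional left ideals.

\appendix
\section{Notations and conventions.}

Paths are composed from right to left, and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. In expressions such as $1+ab$, the symbol $1$ stands for the appropriate $e_i$, and inverses are taken in $e_iAe_i$. We write $\Lambda^e=\Lambda\otimes_R\Lambda^{\mathrm{op}}$. An algebra is $n$-Calabi-Yau if it is perfect as a bimodule and $R\Hom_{\Lambda^e}(\Lambda,\Lambda^e)\simeq\Lambda[-n]$. A ring is prime if $a\Lambda b\neq0$ for all nonzero $a,b$. For a dg-algebra $B$ over $\kk$, the symbol $\Dfd(B)$ denotes the dg-category of derived $B$-modules with finite-dimensional total cohomology.

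We use the following facts about Coxeter groups, for which see \cite[Ch.~2]{AB}.
\begin{enumerate}
\item[(1)] The length $l(w)$ is the number of walls separating $o$ from $wo$.
\item[(2)] (Tits.) Any two reduced words for the same element are related by braid moves. A non-reduced word can be brought by braid moves to a word containing $ss$.
\item[(3)] Each double coset $W_JwW_{J'}$ has a unique shortest element $w$. Put $J_w=J\cap wJ'w^{-1}$. Every element of the double coset is uniquely a product $uwy$, where $u\in W_J$ is shortest in $uW_{J_w}$ and $y\in W_{J'}$. In this product the lengths add.
\end{enumerate}
The density of pairs of fixed points used in Lemma \ref{lem:hyp} can be found in \cite[\S5.3]{Be}.

\end{document}
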